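\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\w}{\mathsf w}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title{A differential equation for the Chern character of the Verlinde bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Marian, Oprea, Pandharipande, Pixton and Zvonkine for the Chern character of the Verlinde bundle over $\oM_{g,n}$. The residue of the logarithmic connection on conformal blocks gives a first order differential equation for the Chern character. By the Leibniz rule, the sum over stable graphs solves the same equation. The argument uses neither Teleman's classification nor the stable cohomology of $\cM_{g,n}$. Semisimplicity of the fusion algebra and projective flatness are not needed either.
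\end{abstract}

\section{Introduction}

\subsection{The Verlinde bundle}

Fix a complex simple Lie algebra $\mathfrak g$ and a level $\ell$, and let $P_\ell$ be the finite set of irreducible representations of $\mathfrak g$ at level $\ell$. For $2g-2+n>0$ and $\mu=(\mu_1,\dots,\mu_n)\in P_\ell^n$, the conformal blocks of Tsuchiya, Ueno and Yamada \cite{TUY} form the Verlinde bundle
$$\EE_g(\mu)\to\oM_{g,n}.$$
We write $d_g(\mu)$ for its rank and $\VV_g(\mu)$ for its dual, the bundle of covacua.

Fakhruddin \cite{F} computed the Chern classes in genus $0$ from the residues of the KZ connection. The first Chern class in every genus was found in \cite{MOP}. Marian, Oprea, Pandharipande, Pixton and Zvonkine \cite{MOPPZ} then determined the whole Chern character. They observed that it is a semisimple cohomological field theory, applied Teleman's classification \cite{Te}, and identified the $R$-matrix using projective flatness and the stable cohomology of $\cM_{g,n}$. Teleman's theorem depends in turn on Harer stability and the Madsen--Weiss theorem. The generalizations to modular functors \cite{ABO} and to vertex algebras \cite{DGT2} take the same route, and we know of no other proof in arbitrary genus.

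We return to Fakhruddin's idea of using residues. He relies on the formula of Esnault and Verdier \cite[Appendix B]{EV}, a relative of Ohtsuki's \cite{O}, which expresses the Chern character through products of boundary divisors. As explained in \cite[Section 4]{MOPPZ}, this formula does not apply in higher genus, where boundary divisors cross themselves. Our observation is that it suffices to use the residue {\it once}. In the trace of the $k$-th power of the curvature, we replace one factor by the residue and keep the other $k-1$. No intersections of divisors arise. The proof has three steps.
\begin{itemize}
\item[(i)] For a bundle with a logarithmic connection, $\ch_k$ is expressed through the classes $\ch_{k-1}$ of the eigenbundles of the residue (Lemma \ref{lem:res}).
\item[(ii)] For the Verlinde bundle, these eigenbundles are built from Verlinde bundles by factorization. This gives a closed recursion, which we write as the differential equation \eqref{eq:ode}.
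\item[(iii)] The sum over stable graphs satisfies \eqref{eq:ode}, because the derivative of an edge factor is a multiple of two leg factors.
\end{itemize}
These steps occupy Sections \ref{sec:log} and \ref{sec:proof}. The connection in (ii) is the known one of \cite{TUY, Ts}, which is also an input to \cite{MOPPZ}. Since we need its exact normalization at the boundary, we verify this from the definitions in Section \ref{sec:conn}.

\subsection{The main result}

Let $\check h$ be the dual Coxeter number and $\rho$ the Weyl vector, and scale the invariant form so that long roots have square length $2$. The central charge and the conformal weights are
$$c=\frac{\ell\dim\mathfrak g}{\check h+\ell},\qquad \w(\nu)=\frac{(\nu,\nu+2\rho)}{2(\check h+\ell)}=\w(\nu^*).$$
Let $\HH$ be the Hodge bundle and $\LL_i$ the cotangent line at the $i$-th marking, with first Chern classes $\lambda_1$ and $\psi_i$.

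A stable graph $\Gamma$ of genus $g$ with $n$ legs has a gluing map
$$\iota_\Gamma:\prod_v\oM_{g_v,n_v}\to\oM_{g,n}.$$
A {\it labeling} of $\Gamma$ puts $\mu_i$ on the $i$-th leg, and puts mutually dual elements of $P_\ell$ on the two halves of each edge. Given a labeling, let $d_v$ be the rank of the genus $g_v$ Verlinde bundle for the labels around the vertex $v$. For an edge $e$, let $\w_e$ be the conformal weight of either of its labels, and let $\psi'_e,\psi''_e$ be the cotangent classes at its halves.

\begin{theorem}[{\cite[Theorem 1]{MOPPZ}}]\label{thm:main}
In $H^*(\oM_{g,n},\mathbb Q)$, the Chern character of $\EE_g(\mu_1,\dots,\mu_n)$ equals
\begin{equation}\label{eq:main}
e^{-c\lambda_1/2}\sum_{\Gamma}\frac1{|\Aut\Gamma|}\sum_{\rm labelings}(\iota_\Gamma)_*\left(\prod_{i=1}^n e^{-\w(\mu_i)\psi_i}\prod_v d_v\prod_e\frac{1-e^{-\w_e(\psi'_e+\psi''_e)}}{\psi'_e+\psi''_e}\right),
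\end{equation}
where $\Gamma$ runs over the isomorphism classes of stable graphs of genus $g$ with $n$ legs.
\end{theorem}

\section{Logarithmic connections}\label{sec:log}

\subsection{Definitions}

Let $X$ be a compact K\"ahler orbifold, for instance $\oM_{g,n}$, whose coarse space is projective. We use complex coefficients. Poincar\'e duality holds on $X$, and by Hodge theory \cite{Ba} the cohomology is spanned by closed forms of pure type $(p,q)$.

Let $D\subset X$ be a divisor with normal crossings, not necessarily simple, and let $j:\widetilde D\to X$ be its normalization. In a chart, $D$ is a union of coordinate hyperplanes $q_e=0$, and $\widetilde D$ is their disjoint union. A logarithmic connection on a holomorphic bundle $E$ is given in a local frame by $d+M$, where
$$M=\sum_e R_e\,\frac{dq_e}{q_e}+(\text{holomorphic $1$-form})$$
and the matrices $R_e$ are holomorphic. Its residue along $q_e=0$ is the restriction of $R_e$. We do not assume flatness.

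Let $L_i$ be finitely many line bundles and $a_i$ complex numbers. A logarithmic connection {\it twisted by} $\sum a_iL_i$ assigns to each system $\sigma=(\sigma_i)$ of local frames of the $L_i$ a local logarithmic connection $\nabla^\sigma$ on $E$. We require compatibility with restriction and change of chart, and the rule
\begin{equation}\label{eq:twist}
\nabla^{(u_i\sigma_i)}=\nabla^{(\sigma_i)}-\sum_i a_i\,d\log u_i
\end{equation}
for invertible holomorphic functions $u_i$. The residues do not depend on $\sigma$, so they define a holomorphic endomorphism $R$ of $j^*E$. Passing to the dual bundle changes the signs of the $a_i$ and of the eigenvalues of $R$.

\subsection{A residue formula}

We set $\ch_t(E)=\sum_k t^k\ch_k(E)$, a polynomial in $t$.

\begin{lemma}\label{lem:res}
Let $E$ have a logarithmic connection twisted by $\sum a_iL_i$. Suppose that $j^*E=\bigoplus_r E_r$, where the residue acts on the holomorphic subbundle $E_r$ as the constant $r$. Then
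$$\frac{d}{dt}\ch_t(E)=\Big(\sum_i a_i\,c_1(L_i)\Big)\ch_t(E)-\sum_r r\cdot j_*\ch_t(E_r).$$
\end{lemma}

\begin{proof}
Choose Hermitian metrics on $E$ and the $L_i$. Let $\vartheta$ and $\vartheta_i$ be the $(1,0)$-forms of their Chern connections, in a local holomorphic frame of $E$ and in the frames $\sigma_i$. Put
$$\Theta=\tfrac{\sqrt{-1}}{2\pi}\,\bar\partial\vartheta,\qquad \alpha=\tfrac{\sqrt{-1}}{2\pi}\sum_i a_i\,\bar\partial\vartheta_i .$$
The closed forms $\tr e^{t\Theta}$ and $\alpha$ represent $\ch_t(E)$ and $\sum a_ic_1(L_i)$.

Write $\nabla^\sigma=d+M$. Replacing $\sigma_i$ by $u_i\sigma_i$ adds $d\log u_i$ to $\vartheta_i$. By \eqref{eq:twist},
$$A=\tfrac{\sqrt{-1}}{2\pi}\Big(\vartheta-M-\sum_i a_i\vartheta_i\Big)$$
is therefore a global $\End E$-valued form, with locally integrable coefficients. By Cauchy's formula, $\bar\partial(dq/q)$ is $2\pi\sqrt{-1}$ times the current of integration over $q=0$. Hence, as currents,
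$$\Theta=\alpha\cdot{\rm id}-j_*R+\bar\partial A.$$
Multiply by the smooth $\bar\partial$-closed form $e^{t\Theta}$ and take the trace:
\begin{equation}\label{eq:current}
\frac{d}{dt}\tr e^{t\Theta}=\alpha\,\tr e^{t\Theta}-j_*\tr\big(R\,e^{t\,j^*\Theta}\big)+\bar\partial\tr\big(A\,e^{t\Theta}\big).
\end{equation}

Next choose a metric on $j^*E$ for which the $E_r$ are orthogonal, and let $\Theta'=\bigoplus\Theta_r$ be its curvature, normalized as above. The difference of two Chern connections is a global smooth $(1,0)$-form, so $j^*\Theta-\Theta'=\bar\partial\beta$ for such a form $\beta$. It follows that
$$(j^*\Theta)^k-(\Theta')^k=\bar\partial\sum_{a+b=k-1}(j^*\Theta)^a\,\beta\,(\Theta')^b .$$
As $R$ is holomorphic, we may replace $\tr(R\,e^{t\,j^*\Theta})$ in \eqref{eq:current} by $\tr(R\,e^{t\Theta'})=\sum r\tr e^{t\Theta_r}$ at the cost of a $\bar\partial$-exact term.

The difference of the two sides of the Lemma is thus represented by a closed current which is $\bar\partial$-exact. A closed form of pure type is $\bar\partial$-closed, so it pairs to zero with this current. Such forms span the cohomology, and the difference vanishes by Poincar\'e duality.
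\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

\subsection{The equation satisfied by the Chern character}

Stable curves with a chosen node, and an ordering of the two branches there, are parametrized by
$$Y=\oM_{g-1,n+2}\ \sqcup\bigsqcup_{\substack{g'+g''=g\\ I'\sqcup I''=\{1,\dots,n\}}}\oM_{g',|I'|+1}\times\oM_{g'',|I''|+1}.$$
Here the splittings are ordered, and unstable or negative genus terms are omitted. The gluing map $\iota:Y\to\oM_{g,n}$ factors through an \'etale double cover of the normalized boundary $\widetilde D$. The factorization theorem \cite{TUY}, in the form of \cite[Proposition 2.4]{F}, states that
\begin{equation}\label{eq:fact}
\iota^*\VV_g(\mu)=\bigoplus_{\nu\in P_\ell}\VV^\nu_g(\mu),
\end{equation}
where on the two kinds of components of $Y$ the summand $\VV_g^\nu(\mu)$ is
\begin{equation}\label{eq:nu}
\VV_{g-1}(\mu,\nu,\nu^*)\qquad\text{and}\qquad \VV_{g'}(\mu_{I'},\nu)\boxtimes\VV_{g''}(\mu_{I''},\nu^*).
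\end{equation}

\begin{proposition}\label{prop:conn}
The bundle $\VV_g(\mu)$ has a logarithmic connection along the boundary of $\oM_{g,n}$, twisted by $\frac c2\det\HH+\sum_i\w(\mu_i)\LL_i$, whose residue acts on the summand $\VV^\nu_g(\mu)$ of \eqref{eq:fact} as the scalar $\w(\nu)$.
\end{proposition}

This is the connection of \cite{TUY} with the twist found by Tsuchimoto \cite{Ts}. A proof of the statement is given in Section \ref{sec:conn}.

Consider a system of classes $Z_g(\mu)\in H^*(\oM_{g,n})[t]$, given for all $g$, $n$ and $\mu$. Define $Z^\nu_g(\mu)\in H^*(Y)[t]$ by writing $Z$ in place of $\VV$ in \eqref{eq:nu}. Lemma \ref{lem:res}, applied to the dual connection on $\EE_g(\mu)$, says that the system $Z_g(\mu)=\ch_t\EE_g(\mu)$ satisfies
\begin{equation}\label{eq:ode}
\frac{d}{dt}Z_g(\mu)=-\Big(\frac c2\lambda_1+\sum_{i=1}^n\w(\mu_i)\psi_i\Big)Z_g(\mu)+\frac12\sum_{\nu\in P_\ell}\w(\nu)\,\iota_*Z_g^\nu(\mu).
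\end{equation}
The factor $\frac12$ accounts for the double cover $Y\to\widetilde D$. The value at $t=0$ is $d_g(\mu)$.

Equation \eqref{eq:ode} gives the coefficients of $t^{k+1}$ in terms of those of $1,t,\dots,t^k$. Two systems which solve it and agree at $t=0$ are therefore equal.

\subsection{The equation satisfied by the graph sum}

Let $G_g(\mu)$ be the expression \eqref{eq:main} with $c$ replaced by $tc$ and every $\w$ replaced by $t\w$. At $t=0$ all edge factors vanish. Only the graph without edges remains, and it contributes $d_g(\mu)$.

We differentiate $G_g(\mu)$ by the Leibniz rule. The prefactor and the legs produce the first term on the right of \eqref{eq:ode}. For an edge labeled $(\nu,\nu^*)$ we have
\begin{equation}\label{eq:edge}
\frac{d}{dt}\,\frac{1-e^{-t\w(\nu)(\psi'+\psi'')}}{\psi'+\psi''}=\w(\nu)\cdot e^{-t\w(\nu)\psi'}\cdot e^{-t\w(\nu^*)\psi''},
\end{equation}
which is $\w(\nu)$ times the factors of two legs labeled $\nu$ and $\nu^*$.

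Write the sum over the differentiated edge as $\frac12$ times a sum over halves $h$ of edges. By the orbit-stabilizer formula, we obtain $\frac12$ times a sum over isomorphism classes of pairs $(\Gamma,h)$, with weights $1/|\Aut(\Gamma,h)|$. Cut the edge containing $h$ into two legs, with $h$ first. The result $\Gamma'$ is either a stable graph of genus $g-1$ with $n+2$ legs, or an ordered pair of stable graphs for one of the products in $Y$. Rejoining the legs is the inverse operation. So $(\Gamma,h)\mapsto\Gamma'$ is a bijection on isomorphism classes, and
$$\Aut(\Gamma,h)=\Aut\Gamma',\qquad \iota_\Gamma=\iota\circ\iota_{\Gamma'}.$$
A labeling of $\Gamma$ amounts to a label $\nu$ on $h$, together with a labeling of $\Gamma'$ having $\nu,\nu^*$ on the new legs. The vertex factors are unchanged by the cut, and \eqref{eq:edge} supplies the factors of the new legs. Finally, $\iota^*\lambda_1$ equals $\lambda_1$ on $\oM_{g-1,n+2}$, and equals the sum of the two classes $\lambda_1$ on each product. By the projection formula, the edge terms add up to
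$$\frac12\sum_{\nu}\w(\nu)\,\iota_*G^\nu_g(\mu).$$

Thus $G$ solves \eqref{eq:ode}, and $G_g(\mu)=\ch_t\EE_g(\mu)$. Theorem \ref{thm:main} is the case $t=1$. \qed

\begin{remark}
The constant term of \eqref{eq:ode} is the formula of \cite{MOP} for the first Chern class, which we have not assumed. In the language of \cite{MOPPZ}, equation \eqref{eq:ode} is the infinitesimal form of Givental's action of their $R$-matrix. The classification theorem is used there to show that an $R$-matrix exists. Here the residue supplies it directly.
\end{remark}

\begin{remark}
Lemma \ref{lem:res} is a statement in cohomology. Like the original proof, ours does not establish the formula in the Chow ring.
\end{remark}

\section{The connection on conformal blocks}\label{sec:conn}

We now prove Proposition \ref{prop:conn}. The ingredients are classical. The construction is that of \cite{TUY}; see also \cite{L, U}. The twist is due to \cite{Ts} (see also \cite{DGT1}) and comes from the Virasoro action on $\det\HH$ of \cite{ADKP, BS, K}. The residue is described in \cite[Section 2.3]{F}, following Looijenga, up to a scalar independent of $\nu$. The point to be checked is that this scalar vanishes once the connection is normalized by a frame of $\det\HH$.

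\subsection{Covacua and Sugawara operators}

Let $\pi:C\to S$ be the universal curve over a small polydisc chart of $\oM_{g,n}$, which we shrink as needed, and let $\omega$ be the relative dualizing sheaf. Near a node $e$ the family is $xy=q_e$. After adding markings labeled by the trivial representation, we may assume that the divisor $\Sigma=\sum p_i$ of markings meets every component of every fiber.

Let $V_{\mu_i}$ be the space of the representation $\mu_i$. Let $\cH_i$ be the integrable level $\ell$ module generated from $V_{\mu_i}\otimes\cO_S$ by the affine algebra of $\mathfrak g$-valued Laurent series along $p_i$. A fiber coordinate $z_i$ centered at $p_i$ trivializes $\cH_i$ over $S$, and the vectors of $V_{\mu_i}$ are constant in every such trivialization. By definition, $\VV=\VV_g(\mu)$ is the sheaf of coinvariants of $\bigotimes\cH_i$ under $\mathfrak g\otimes\pi_*\cO_C(*\Sigma)$.

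By a {\it kernel} we mean a section $B(x,z)$ of $\omega\boxtimes\omega$, defined for $z$ near $\Sigma$ and all $x$ in the same fiber, holomorphic off the diagonal, and of the form
$$B(x,z)=\Big(\frac1{(x-z)^2}+b(x,z)\Big)dx\,dz,\qquad b\text{ holomorphic},$$
near the diagonal. Kernels exist. Indeed, $H^1(C_s,\omega(z))=0$, so by base change the double pole can be prescribed holomorphically in $(s,z)$, and the residue theorem excludes a simple polar term. On a single smooth curve there is a symmetric kernel defined for all $x$ and $z$, the classical bidifferential of the second kind. On a disconnected smooth curve we take one on each component and extend by zero.

For a vertical Laurent vector field $v=f(z)\partial_z$ at $p_i$, put
$$T_i(v)=\Res_{z=0}\,f(z)\Big(\sum_m L_mz^{-m-2}-\frac c2\,b(z,z)\Big)dz,$$
where the $L_m$ are the Sugawara operators on $\cH_i$. We use three basic facts from \cite{TUY}; see also \cite{U}.
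\begin{itemize}
\item[(a)] {\it Propagation and factorization.} The sheaf $\VV$ is locally free and commutes with base change. Tensoring with the vacuum vector at an extra marking induces an isomorphism of coinvariants. The $\nu$-component of the isomorphism \eqref{eq:fact} is induced by tensoring with the invariant vector $\gamma_\nu\in V_\nu\otimes V_{\nu^*}$ at the two preimages of the node.
\item[(b)] {\it Sugawara relations.} The operator $T_i(v)$ is independent of the coordinate, since the Schwarzian derivatives arising from its two terms cancel. For $J\in\mathfrak g$ and a Laurent series $h$,
$$[T_i(v),J\otimes h]=-J\otimes v(h).$$
If $v$ vanishes at $p_i$, then $T_i(v)$ acts on $V_{\mu_i}$ as $\w(\mu_i)\,v'(p_i)$, where $v'(p_i)=f'(0)$. If $\mu_i$ is trivial and $v$ is regular, then $T_i(v)$ kills the vacuum vector.
\item[(c)] {\it Ward identity} (see \cite[Lemma 5.1]{U}). Consider a smooth pointed curve with a global symmetric kernel. If $v$ is a meromorphic vector field with poles only at the markings, then $\sum_iT_i(v)$ acts as zero on the coinvariants.
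\end{itemize}

\subsection{The construction}

Let $\xi$ be a vector field on $S$ tangent to the boundary. It lifts locally on $C$; at a node, $q_e\partial_{q_e}$ lifts to $x\partial_x$. Since $\Sigma$ is relatively ample, Serre vanishing gives a global lift $\tilde\xi$ with poles only along $\Sigma$. Choose coordinates $z_i$, and let $v_i=\tilde\xi(z_i)\,\partial_{z_i}$ be the vertical part of $\tilde\xi$ at $p_i$. By (b), the operator
$$N=\xi-\sum_iT_i(v_i)$$
on $\bigotimes\cH_i$ satisfies $[N,J\otimes h]=J\otimes\tilde\xi(h)$. It therefore descends to $\VV$.

The same data act on sections $\phi$ of $\HH=\pi_*\omega$ by
$$K\phi=\Lie_{\tilde\xi}\phi+\sum_i\Res_{z=p_i}B(\cdot,z)\,\langle v_i,\phi\rangle(z).$$
Both terms are sections of $\omega$ with poles only along $\Sigma$. At $p_i$, the first has the polar part of $d\langle v_i,\phi\rangle$. The second has the opposite polar part, because $\Res_{z=0}z^{-k}(x-z)^{-2}dz=kx^{-k-1}$ for $k\geq1$. So $K$ preserves $\HH$. It satisfies the Leibniz rule with respect to $\xi$, and hence acts on $\det\HH$. For a frame $\sigma_0$ of $\det\HH$, we define an operator on $\VV$ by
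\begin{equation}\label{eq:nabla}
\nabla_\xi=N-\frac c2\cdot\frac{K\sigma_0}{\sigma_0}.
\end{equation}

{\it This operator is independent of the kernel.} Two kernels differ by $\sum_k\phi_k(x)\eta_k(z)$, where the $\phi_k$ form a frame of $\HH$ and the $\eta_k$ are holomorphic relative $1$-forms near $\Sigma$. This difference changes $K$ by an endomorphism of $\HH$ with trace
$$\tau=\sum_{i,k}\Res_{p_i}\langle v_i,\phi_k\rangle\,\eta_k ,$$
and it changes $N$ by $\frac c2\tau$. The two changes cancel in \eqref{eq:nabla}. The same computation applies on a single fiber.

\subsection{The residue}

\begin{lemma}\label{lem:fiber}
Suppose that $\xi$ vanishes at $s\in S$ as a tangent vector. For each node $e$ of $C_s$, let $a_e$ be the value of $\xi(q_e)/q_e$ at $s$. Factorize $\VV_s$ at all the nodes. Then $\nabla_\xi$ acts on the summand with labels $(\nu_e,\nu_e^*)$ as the scalar $\sum_ea_e\w(\nu_e)$.
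\end{lemma}

\begin{proof}
The lift $\tilde\xi$ is tangent to $C_s$. At a node, the equation $y\,\tilde\xi(x)+x\,\tilde\xi(y)=\xi(q_e)$ shows that $\tilde\xi(x)/x$ and $\tilde\xi(y)/y$ are holomorphic, with sum $\xi(q_e)/q_e$. Thus $\tilde\xi$ induces a meromorphic vector field $v$ on the normalization $\widetilde C_s$, which vanishes at the preimages $e',e''$ of each node and satisfies
$$v'(e')+v'(e'')=a_e .$$
The operator $K$ induces an endomorphism $K_s$ of $\HH_s$, and $\nabla_\xi$ induces the endomorphism $-\sum_iT_i(v)-\frac c2\tr K_s$ of $\VV_s$. We may compute the latter with any kernel on $C_s$, and we choose a global symmetric kernel of $\widetilde C_s$.

For $\phi\in\HH_s$, the function $h=\langle v,\phi\rangle$ on $\widetilde C_s$ has poles only at the $p_i$, since the zeros of $v$ cancel the simple poles of $\phi$. For general $x$, the form $B(x,z)h(z)$ in the variable $z$ has residue $dh(x)$ at $z=x$. So
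$$K_s\phi=dh+\sum_i\Res_{z=p_i}B(\cdot,z)h(z)=0$$
by the residue theorem.

It remains to compute $-\sum_iT_i(v)$. Apply (c), on each component of $\widetilde C_s$, to a vector $u\otimes\bigotimes_e\gamma_{\nu_e}$. By (a) and (b), we find that $-\sum_iT_i(v)$ acts on the given summand as
$$\sum_e\big(\w(\nu_e)\,v'(e')+\w(\nu_e^*)\,v'(e'')\big)=\sum_ea_e\w(\nu_e),$$
as claimed.
\end{proof}

Formula \eqref{eq:nabla} is $\cO_S$-linear in $\tilde\xi$. The Lemma with $\xi=0$, applied at every $s$, shows that it does not depend on the lift. So $\nabla$ is a logarithmic connection on $\VV$ over $S$. The Lemma with $\xi=q_e\partial_{q_e}$ shows that its residue along $q_e=0$ is $\w(\nu)$ on the summand labeled by $\nu$.

\subsection{The twist}

Three choices remain to be examined.
\begin{itemize}
\item[(i)] Replacing $\sigma_0$ by $u\sigma_0$ changes $\nabla$ by $-\frac c2\,d\log u$, as is clear from \eqref{eq:nabla}.
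\item[(ii)] Replace $z_i$ by $uz_i+O(z_i^2)$, with $u$ invertible on $S$. Then $v_i$ increases by a vector field $\big(\xi(\log u)z_i+O(z_i^2)\big)\partial_{z_i}$. This field is regular, so $K$ is unchanged. The change in $N$ is an $\cO_S$-linear operator on $\cH_i$ commuting with all $J\otimes h$. By (b), it equals $-\w(\mu_i)\,\xi(\log u)$ on the generating subspace $V_{\mu_i}$, hence on all of $\cH_i$. So $\nabla$ changes by $-\w(\mu_i)\,d\log u$. At an auxiliary marking this is zero.
\item[(iii)] Add a further auxiliary marking, and keep the lift $\tilde\xi$. The lift is regular at the new marking, so the new term of $K$ vanishes, and the new term of $N$ kills the vacuum vector. Thus $\nabla$ is unchanged. Any two systems of auxiliary markings can be compared locally through a third one disjoint from both.
\end{itemize}
Consequently $\nabla$ depends only on the frames $\sigma_0$ of $\det\HH$ and $\sigma_i=dz_i$ of $\LL_i$ for $1\leq i\leq n$. In particular, it is compatible with changes of chart. It obeys \eqref{eq:twist} with coefficients $\frac c2$ and $\w(\mu_i)$. This proves Proposition \ref{prop:conn}. \qed

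\end{document}
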